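\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\M{\mathsf M}
\def\D{\mathcal D}
\def\ind{\mathbf 1}

\begin{document}

\title[Reverse H\"older inequalities for flat weights by monotonicity]{A monotonicity proof of the reverse H\"older inequality for flat Muckenhoupt weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotically sharp reverse H\"older inequality of Parissis and Rela for $A_\infty$ weights in $\R^n$, with the same range of exponents and the same constant. The inequality follows from the fact that one explicit integral decreases from each dyadic generation to the next. No stopping cubes, level sets or absorption arguments are needed. The method also gives the optimal estimate under the dyadic Fujii--Wilson condition, and a dimension-free estimate for multiparameter weights.
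\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Main definitions and background}
Muckenhoupt weights are locally integrable to a power greater than one, and many weighted norm estimates depend on how large this power can be taken. This note concerns the dependence of the power on the Fujii--Wilson constant of the weight.

By a \emph{weight} we mean a non-negative $w\in L^1_{\mathrm{loc}}(\R^n)$. Cubes are half-open and parallel to the axes, and $w_Q\coloneqq\fint_Q w=|Q|^{-1}\int_Q w$. The Hardy--Littlewood maximal function is $\M f(x)\coloneqq\sup_{Q\ni x}\fint_Q|f|$. The \emph{Fujii--Wilson constant} $(w)_{A_\infty}$, which originates in \cite{F,W}, is the least $\delta\geq1$ such that
\begin{equation}\label{eq.FW}
\fint_Q \M(w\ind_Q)\leq \delta\, w_Q\qquad\text{for every cube }Q.
\end{equation}
It is finite exactly when $w\in A_\infty$. Weights for which it is close to $1$ are called \emph{flat}.

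For $A_1$ weights, the optimal reverse H\"older inequality on the line is due to Bojarski, Sbordone and Wik \cite{BSW}. Kinnunen \cite{K1,K2} showed that in every dimension the exponent tends to infinity as the $A_1$ constant tends to $1$. The optimal estimate for dyadic $A_1$ weights was found by Melas \cite{M}, and Os\k{e}kowski \cite{O} reproved it with a Bellman function.

Under \eqref{eq.FW}, Hyt\"onen and P\'erez \cite{HP} obtained an exponent $r$ with $r-1$ of order $1/\delta$; see also \cite{HPR}. This exponent stays bounded as $\delta\to1^+$. Parissis and Rela \cite{PR} replaced $1/\delta$ by $1/(\delta-1)$, and so captured the behavior of flat weights. Their inequality has recently been applied by Claros and Rela \cite{CR}.

\subsection{Description of main results}
Our aim is a simple proof of the following result, which is \cite[Theorem 1.6]{PR}.

\begin{theorem}[Parissis--Rela]\label{t.main}
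Suppose that $(w)_{A_\infty}\leq\delta$, where $\delta\geq1$, and that $1\leq r<1+\frac1{2^n(\delta-1)}$. Then every cube $Q\subset\R^n$ satisfies
\[
\fint_Q w^r\leq\frac{\delta}{1-2^n(\delta-1)(r-1)}\Big(\fint_Q w\Big)^r.
\]
\end{theorem}

When $\delta=1$, all $r\geq1$ are allowed. Since the dual exponent satisfies $r'-1=1/(r-1)$, the constant equals $\delta\frac{r'-1}{r'-1-2^n(\delta-1)}$, which is the form given in \cite{PR}.

The proof in \cite{PR} performs a Calder\'on--Zygmund decomposition at each height $\lambda$. Each stopping cube is dilated to an intermediate cube, in general not dyadic, on which the average of $w$ is exactly $\lambda$. Applying \eqref{eq.FW} to these cubes gives an estimate for the level sets of the dyadic maximal function. This estimate is then integrated in $\lambda$ by a lemma going back to Kinnunen, which involves a truncation and an absorption.

We replace these steps by one observation. Let $m$ be the dyadic maximal function of $w$ on $Q$, let $m_k$ be the maximal function over the generations $0,\dots,k$ only, and put $c=1+2^n(\delta-1)$. Then
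\[
\fint_Q\big(r\,m\,m_k^{r-1}-(r-1)\,c\,m_k^r\big)\quad\text{is non-increasing in }k.
\]
Theorem~\ref{t.main} is the comparison of the $k$-th term with the initial one. The only outside result needed is Lebesgue's differentiation theorem.

The argument uses \eqref{eq.FW} only in a weaker, dyadic form. For a cube $P$ and $x\in P$, let $\M_Pw(x)$ be the supremum of $w_S$ over the dyadic subcubes $S$ of $P$ containing $x$, including $P$ itself. Since $\M_Pw\leq\M(w\ind_P)$ on $P$, condition \eqref{eq.FW} implies, for each cube $Q$, that
\begin{equation}\label{eq.dFW}
\fint_P\M_Pw\leq\delta\,w_P\qquad\text{for every dyadic subcube }P\text{ of }Q.
\end{equation}
Adjusting one coefficient in the monotone quantity gives the best estimate that \eqref{eq.dFW} allows.

\begin{theorem}\label{t.dyadic}
Assume \eqref{eq.dFW} with $\delta>1$, and put $L\coloneqq2^n-(2^n-1)/\delta$. If $r>1$ and $L^r<2^n$, then
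\[
\fint_Q w^r\leq\fint_Q(\M_Qw)^r\leq\frac{2^n-1}{2^n-L^r}\Big(\fint_Q w\Big)^r.
\]
There is a weight satisfying \eqref{eq.dFW} for which the second inequality is an equality, and which fails to be in $L^r(Q)$ whenever $L^r\geq2^n$.
\end{theorem}

For dyadic $A_1$ weights this is the estimate of Melas \cite{M}. Condition \eqref{eq.dFW} makes $\M_Qw$ a dyadic $A_1$ weight with constant at most $\delta$, so the range of $r$ can also be deduced from his theorem. We give a direct proof.

\begin{remark}
Several ingredients come from earlier work. Estimating the local dyadic maximal function in place of $w$ is the strategy of \cite{HPR,PR}. Gaining the factor $\delta-1$ by subtracting a pointwise lower bound for the maximal function is an idea from \cite[Lemma 4.1]{PR}. The number $c$ also appears in Nikolidakis's rearrangement theorem for dyadic $A_1$ weights \cite{N}. The monotone quantity is of Bellman type, and is close in spirit to \cite{O}. For $c=1$ its integrand is a multiple of Burkholder's function for Doob's maximal inequality \cite{B}; see also the pathwise arguments in \cite{ABPST}. Our contribution is to evaluate a function of this form at the pair $(m,m_k)$, where the Fujii--Wilson condition gives the monotonicity directly.
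\end{remark}

In \S\ref{s.aux} we set up the notation and prove the only lemma. The proof of Theorem~\ref{t.main} is completed in \S\ref{s.proof}. Theorem~\ref{t.dyadic} is proved in \S\ref{s.dyadic}, and multiparameter weights are treated in \S\ref{s.multi}. The one-dimensional theorems of \cite{PR}, which have the range $r<\delta/(\delta-1)$, are separate results and are not considered here.

\section{An auxiliary result}\label{s.aux}

\subsection{The dyadic maximal function}
Fix a cube $Q$ and a weight $w$ satisfying \eqref{eq.dFW}. We assume $w_Q>0$, as otherwise $w=0$ almost everywhere on $Q$ and there is nothing to prove. Let $\D_k$ be the partition of $Q$ into $2^{kn}$ congruent cubes. For $x\in Q$ set
\[
m_k(x)\coloneqq\max\{w_S:\ x\in S\in\D_0\cup\dots\cup\D_k\},\qquad m(x)\coloneqq\M_Qw(x).
\]
Then $m_0=w_Q$, the function $m_k$ is constant on each cube of $\D_k$, and $m_k$ increases to $m$. We have $\fint_Qm\leq\delta w_Q$ by \eqref{eq.dFW}, and $w\leq m$ almost everywhere by Lebesgue's differentiation theorem. Throughout,
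\[
c\coloneqq1+2^n(\delta-1)\geq\delta.
\]

\subsection{The main lemma}
The average of $m$ over a dyadic cube is controlled by the value of the maximal function one generation earlier.

\begin{lemma}\label{l.main}
If $k\geq0$ and $S\in\D_{k+1}$, then $\fint_Sm\leq c\,m_k$ on $S$.
\end{lemma}

\begin{proof}
Let $P\in\D_k$ be the parent of $S$. On $P$ we have $m=\max(m_k,\M_Pw)$, and both entries of the maximum are at least $w_P$. Hence $0\leq m-m_k\leq\M_Pw-w_P$ on $P$. Using $|P|=2^n|S|$ and \eqref{eq.dFW}, we get on $S$
\[
\fint_Sm-m_k\leq2^n\fint_P(\M_Pw-w_P)\leq2^n(\delta-1)w_P\leq(c-1)m_k.\qedhere
\]
\end{proof}

\section{Reverse H\"older inequalities in all dimensions}

\subsection{The proof of Theorem~\ref{t.main}}\label{s.proof}
For $a>0$ consider
\[
\varphi_a(t)\coloneqq r\,a\,t^{r-1}-(r-1)\,c\,t^r,\qquad t>0.
\]
Since $\varphi_a'(t)=r(r-1)t^{r-2}(a-ct)$, this function is non-increasing for $t\geq a/c$. Define
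\[
I_k\coloneqq\fint_Q\big(r\,m\,m_k^{r-1}-(r-1)\,c\,m_k^r\big).
\]
This is finite, because $m$ is integrable and $m_k$ takes finitely many values.

Let $S\in\D_{k+1}$ and $a=\fint_Sm$. Both $m_k$ and $m_{k+1}$ are constant on $S$, so the integrands of $I_k$ and $I_{k+1}$ have averages $\varphi_a(m_k)$ and $\varphi_a(m_{k+1})$ over $S$. By Lemma~\ref{l.main} we have $a/c\leq m_k\leq m_{k+1}$, and so $\varphi_a(m_{k+1})\leq\varphi_a(m_k)$. Summing over $S$ gives $I_{k+1}\leq I_k$.

Now use in turn $m_k\leq m$, this monotonicity, $\fint_Qm\leq\delta w_Q$, and $c\geq\delta$:
\[
\big(r-(r-1)c\big)\fint_Qm_k^r\leq I_k\leq I_0\leq\big(r\delta-(r-1)c\big)w_Q^r\leq\delta\,w_Q^r.
\]
The factor on the left equals $1-2^n(\delta-1)(r-1)$, which is positive by assumption. Letting $k\to\infty$, monotone convergence yields
\[
\fint_Qw^r\leq\fint_Qm^r\leq\frac{\delta}{1-2^n(\delta-1)(r-1)}\,w_Q^r.
\]
This proves the theorem.\qed

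\begin{remark}
With $a=\fint_Qm$ we also have $I_0=\varphi_a(w_Q)\leq\varphi_a(a/c)=c^{1-r}a^r$, since $\varphi_a$ attains its maximum at $a/c$. Therefore, for the same $r$,
\[
\fint_Q(\M_Qw)^r\leq\frac{c^{1-r}}{1-2^n(\delta-1)(r-1)}\Big(\fint_Q\M_Qw\Big)^r.
\]
This contains \cite[Theorem 4.2]{PR}, which has $\delta^{1-r}$ in place of $c^{1-r}$.
\end{remark}

\subsection{The optimal dyadic estimate}\label{s.dyadic}
We now also apply \eqref{eq.dFW} on the cubes where $m_k$ jumps.

\begin{proof}[Proof of Theorem~\ref{t.dyadic}]
Note that $L=c/\delta>1$. For $t>1$ let $h(t)\coloneqq(t^{r-1}-1)/(t^r-1)$. By convexity, the difference quotient $q(t)\coloneqq(t^r-1)/(t-1)$ is positive and increasing on $(0,\infty)\setminus\{1\}$. Hence $h(t)=1-1/q(1/t)$ is decreasing, while $t\,h(t)=1-1/q(t)$ is increasing. Considering $t\geq L$ and $t\leq L$ separately, we obtain
\begin{equation}\label{eq.theta}
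\min(c,\delta t)\,h(t)\leq\theta\coloneqq c\,h(L)=\delta\,\frac{L^r-L}{L^r-1},\qquad t>1.
\end{equation}

We claim that $J_k\coloneqq\fint_Q(m\,m_k^{r-1}-\theta\,m_k^r)$ is non-increasing. Let $S\in\D_{k+1}$ and $a=\fint_Sm$. If $m_{k+1}=m_k$ on $S$, then the integrand does not change there. Otherwise $m_{k+1}=w_S=t\,m_k$ on $S$ for some $t>1$. In that case $m=\M_Sw$ on $S$, so $a\leq\delta t\,m_k$ by \eqref{eq.dFW}. Also $a\leq c\,m_k$ by Lemma~\ref{l.main}. The average of the integrand over $S$ therefore changes by
\[
m_k^{r-1}(t^r-1)\big(a\,h(t)-\theta\,m_k\big)\leq0,
\]
where we used \eqref{eq.theta}. This proves the claim, and thus
\[
(1-\theta)\fint_Qm_k^r\leq J_k\leq J_0\leq(\delta-\theta)\,w_Q^r.
\]
From $\delta L=c$ we compute
\[
1-\theta=\frac{(\delta-1)(2^n-L^r)}{L^r-1}>0,\qquad\delta-\theta=\frac{(\delta-1)(2^n-1)}{L^r-1}.
\]
The estimate follows on letting $k\to\infty$.

For optimality we use the standard dyadic analog of a power weight. Choose nested cubes $Q_j\in\D_j$, $j\geq0$, and set $w\coloneqq L^j/\delta$ on $Q_j\setminus Q_{j+1}$. Summing a geometric series gives $w_{Q_j}=L^j$, so $m=L^j=\delta w$ on $Q_j\setminus Q_{j+1}$. Thus $\M_Pw\leq\delta w$ almost everywhere on each dyadic subcube $P$, and \eqref{eq.dFW} holds. Finally, $w_Q=1$ and
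\[
\delta^r\fint_Qw^r=\fint_Qm^r=(1-2^{-n})\sum_{j\geq0}(2^{-n}L^r)^j.
\]
The last expression equals $(2^n-1)/(2^n-L^r)$ if $L^r<2^n$, and is infinite otherwise.
\end{proof}

\subsection{Extensions to the multiparameter setting}\label{s.multi}
The dimension entered the upper bounds only through the ratio $|P|/|S|=2^n$ in Lemma~\ref{l.main}. A rectangle can be halved one side at a time, which lowers this ratio to $2$.

Let $\mu=\mu_1\otimes\dots\otimes\mu_n$ be a product of non-atomic, non-negative Radon measures on $\R$. Below, averages are taken with respect to $\mu$, rectangles are axis-parallel and have positive measure, and $\M_s^\mu f(x)$ is the supremum of $\fint_R|f|\,d\mu$ over the rectangles $R\ni x$. The next estimate appears in \cite[\S4.2]{PR} with $2^n$ in place of $2$. Dimension-free estimates for multiparameter $A_p$ weights with $p<\infty$ can be found in \cite{LPR}.

\begin{corollary}
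Let $0\leq w\in L^1_{\mathrm{loc}}(\mu)$ and $\delta\geq1$, and suppose that $\fint_R\M_s^\mu(w\ind_R)\,d\mu\leq\delta\fint_Rw\,d\mu$ for all rectangles $R$. If $1\leq r<1+\frac1{2(\delta-1)}$, then every rectangle $R$ satisfies
\[
\fint_Rw^r\,d\mu\leq\frac{\delta}{1-2(\delta-1)(r-1)}\Big(\fint_Rw\,d\mu\Big)^r.
\]
\end{corollary}

\begin{proof}
Write $R=R_1\times\dots\times R_n$. Split each $R_i$ repeatedly into two intervals of equal $\mu_i$-measure, which is possible because $\mu_i$ has no atoms. Let $\D_0=\{R\}$, and obtain $\D_{k+1}$ from $\D_k$ by performing the next splitting in the coordinate $i\equiv k+1\pmod n$ only. Define $\M_P$, $m_k$ and $m$ using these partitions. Then \eqref{eq.dFW} holds, and each rectangle has half the measure of its parent. So Lemma~\ref{l.main} and the argument of \S\ref{s.proof} apply with $c=1+2(\delta-1)$, and give the stated bound for $\fint_Rm^r\,d\mu$.

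It remains to check that $w\leq m$ $\mu$-almost everywhere on $R$. The $i$-th side of a rectangle in $\D_{nj}$ has measure $2^{-j}\mu_i(R_i)$. Hence any subrectangle of $R$ differs from a union of members of $\D_{nj}$ by a set of measure at most $2n\,2^{-j}\mu(R)$. It follows that the functions which are constant on the members of some $\D_k$ are dense in $L^1(R,\mu)$. Averaging over the members of $\D_k$ is a contraction on this space, so the averages of $w$ converge to $w$ in norm, and almost everywhere along a subsequence. They are all bounded by $m$, which completes the proof.
\end{proof}

\end{document}
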